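\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\rho}{\varrho}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Optimal discrepancy bounds from the Chinese Remainder Theorem}
\author{Claude}
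\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, in every dimension, the best possible rate in the theorem of Kowalski and Soundararajan on the average discrepancy of sets defined by the Chinese Remainder Theorem. For the roots of a polynomial congruence, we obtain the exact order of this average.
\end{abstract}

\maketitle

\section{Introduction}

Hooley \cite{hooley} proved that the fractions $a/q$, where $a$ is a root modulo $q$ of a fixed irreducible polynomial of degree at least $2$, are equidistributed as $q$ runs over the integers. Kowalski and Soundararajan \cite{ks} discovered that the polynomial has little to do with this. Under mild conditions, any sets of residue classes glued together by the Chinese Remainder Theorem have small discrepancy for most moduli. The purpose of this paper is to determine how small.

We keep the setting of \cite{ks}. Fix $n\ge1$; implied constants may always depend on $n$. A \emph{system} is a choice of a subset $A_{p^v}\subset(\Zz/p^v\Zz)^n$, possibly empty, for each prime power. The set $A_q\subset(\Zz/q\Zz)^n$ then consists of the classes which reduce into $A_{p^v}$ whenever $p^v\Vert q$. Put $\rho(q)=|A_q|$, $\cQ=\{q:\rho(q)\ge1\}$ and $\cQ(x)=\cQ\cap[1,x]$. For $q\in\cQ$, let $\Delta_q$ be the uniform probability measure on the points $a/q\in(\Rr/\Zz)^n$ with $a\in A_q$. We study
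$$
D(x)=\frac1{|\cQ(x)|}\sum_{q\in\cQ(x)}\disc(\Delta_q),\qquad
\disc(\Delta_q)=\sup_B|\Delta_q(B)-\mathrm{Vol}(B)|,
$$
where $B$ runs over closed boxes. Our standing hypothesis is that of \cite{ks}.

\begin{assumption}\label{ass}
For some $\alpha\in(0,1]$ and $x_0\ge2$, one has $\sum_{p\in\cQ(x)}\log p\ge\alpha x$ whenever $x\ge x_0$.
\end{assumption}

In all our results this is assumed, and $x$ is large in terms of $\alpha$ and $x_0$. Let $\lambda(p)$ be the largest number of points of $A_p$ on an affine hyperplane of $\Ff_p^n$, and write
$$
R=\sum_{\substack{p\le x\\ \rho(p)\ge2}}\frac1p,\qquad
P=\sum_{p\in\cQ(x)}\Big(1-\frac{\lambda(p)}{\rho(p)}\Big)\frac1p .
$$
The main results of Kowalski and Soundararajan \cite[Theorems 1.2 and 1.4]{ks} are
\begin{equation}\label{eq-ks}
D(x)\ll\frac1\alpha e^{-R/6}\quad(n=1),\qquad\qquad D(x)\ll\frac1\alpha e^{-P/3}\quad(n\ge1).
\end{equation}
We replace the exponentials by the optimal functions of $R$ and of $P$.

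\begin{theorem}\label{thm1}
If $n=1$, then
$$
D(x)\ll\frac{1}{\alpha}(1+R)\,e^{-(1-2/\pi)R}.
$$
Conversely, $D(x)\gg_\alpha(1+R)e^{-(1-2/\pi)R}$ for every system with $\rho(p)\le2$ for all $p$.
\end{theorem}

The second bound in \eqref{eq-ks} is governed by sets of three points rather than two. Put $e(t)=e^{2\pi it}$ and
$$
\mu=\int_0^1|1+e(t)+e(3t)|\,dt\approx1.600,\qquad \kappa=\frac{3-\mu}2\approx0.700 .
$$

\begin{theorem}\label{thm2}
For every $n\ge1$,
$$
D(x)\ll\frac1\alpha(1+P)\,e^{-\kappa P}.
$$
Conversely, $D(x)\gg_\alpha(1+P)e^{-\kappa P}$ for every system in which $A_{p^v}=\emptyset$ for $v\ge2$, and each $A_p$ is empty, a single point, or (if $p\ge5$) the set $\{0,1,3\}^n$.
\end{theorem}

\begin{remark}
(1) Thus neither the exponents nor the linear factors can be improved. The factor is $1+P$ in every dimension, although the Erd\H os--Tur\'an inequality suggests $(1+P)^n$. We do not claim that the dependence on $\alpha$ is optimal.

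(2) Since $\kappa/2<1-2/\pi$, Theorem \ref{thm1} is not a special case of Theorem \ref{thm2}.
\end{remark}

The lower bounds come from a result on individual systems. For $h\in\Zz^n$, and $q$ and $p$ in $\cQ$, define
$$
W(h;q)=\frac1{\rho(q)}\sum_{b\in A_q}e\Big(\frac{h\cdot b}q\Big),\qquad
m_h(p)=\frac1p\sum_{a\mods p}|W(ah;p)|,\qquad
L_h=\sum_{p\in\cQ(x)}\frac{1-m_h(p)}p .
$$
When $n=1$ we abbreviate $m_1(p)$ and $L_1$ to $m(p)$ and $L$.

\begin{theorem}\label{thm3}
Let $n=1$. Then $D(x)\ll\alpha^{-1}(1+L)e^{-L}$. If $\rho(p)\le d$ for all $p$, and $x$ is also large in terms of $d$, then
$$
D(x)\asymp_{\alpha,d}(1+L)\,e^{-L}.
$$
\end{theorem}

This covers the roots of any polynomial. For an irreducible quadratic it gives
$$
D(x)\asymp\frac{\log\log x}{(\log x)^{1/2-1/\pi}},
$$
where \eqref{eq-ks} gives the upper bound $(\log x)^{-1/12}$. For $n\ge2$ we do not find the order of $D(x)$ for each system, but we can say exactly when it tends to $0$. Let $\lambda_h(p)$ be the size of the largest fibre of the map $b\mapsto h\cdot b$ from $A_p$ to $\Ff_p$.

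\begin{theorem}\label{thm4}
For a fixed system, $D(x)\to0$ as $x\to\infty$ if and only if
$$
\sum_{p\in\cQ}\Big(1-\frac{\lambda_h(p)}{\rho(p)}\Big)\frac1p=\infty\qquad\text{for every non-zero }h\in\Zz^n.
$$
\end{theorem}

Finally, let $\cQ_k(x)$ be the set of $q\in\cQ(x)$ with exactly $k$ distinct prime factors. When $P\gg\log\log x$, equidistribution for most $q\in\cQ_k(x)$ is proved in \cite[Theorem 1.6]{ks} for $k\to\infty$ with $k\le\exp(c\sqrt{\log\log x})$. The authors ask there whether $k$ may be as large as a power of $\log x$. It may, and we find the best power.

\begin{theorem}\label{thm5}
Let $0<\eps<\delta\le1$, and let $x$ also be large in terms of $\eps$. If $P\ge\delta\log\log x$, then uniformly for $1\le k\le(\log x)^{\delta-\eps}$ we have
$$
\frac1{|\cQ_k(x)|}\sum_{q\in\cQ_k(x)}\disc(\Delta_q)\ll_\eps\frac1\alpha\exp\Big(-c\min\big(k,(\log x)^{\eps/5}\big)\Big),
$$
with $c=c(\eps)>0$. If $\delta+\eps<1$ and $k=\lfloor(\log x)^{\delta+\eps}\rfloor$, there are systems (depending on $x$) with all primes in $\cQ$ and $P\ge\delta\log\log x$ for which the left side tends to $1$.
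\end{theorem}

As in \cite{hooley} and \cite{ks}, the starting point is the twisted multiplicativity of $W(h;q)$. Sums of twisted multiplicative functions were bounded in terms of their local $L^1$-means by Fouvry and Michel \cite{fm}, and in general by Kowalski and Soundararajan \cite{ks2}, with the loss of a power of $\log\log x$. For squarefree moduli, the upper bound in Theorem \ref{thm3} could be derived from \cite{ks2} with such a loss. Jiang and Lau \cite{jl} have recently obtained the exact order of moments of Kloosterman sums. Our Propositions \ref{pr-up} and \ref{pr-low} belong to this line of work, and we claim no novelty for the first, which follows the method of Shiu \cite{shiu}. The second allows an arbitrary dense set of primes; its use of three large primes and the large sieve goes back to Fouvry and Michel \cite{fm,fm2}.

Three further ingredients lead to the optimal bounds. We solve an extremal problem for $L^1$-norms, which produces $\kappa$. We show that only boundedly many directions $h$ can be nearly extremal. Lastly, we show that different frequencies draw their mean value from nearly disjoint sets of moduli, so that the logarithm in the Erd\H os--Tur\'an inequality is really present.

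\subsection*{Outline of the paper}
Section \ref{sec-ex} gives applications of Theorem \ref{thm3}, among them the lower bounds in Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec-pre} treats averages of Weyl sums, and Section \ref{sec-loc} the extremal problem. The upper bounds are proved in Section \ref{sec-up}, Theorems \ref{thm3} and \ref{thm4} are completed in Section \ref{sec-low}, and Theorem \ref{thm5} is proved in Section \ref{sec-k}.

\section{Examples and counterexamples}\label{sec-ex}

\subsection{Roots of polynomial congruences}
Let $f\in\Zz[X]$ be non-zero, with at least two distinct complex roots. Let $G$ be its Galois group, $\Gamma$ the additive group generated by its roots, and $\widehat\Gamma$ the dual torus with its Haar probability measure. For $\sigma\in G$ let $Z_\sigma$ be the set of roots fixed by $\sigma$. Put
$$
m_\sigma=\frac1{|Z_\sigma|}\int_{\widehat\Gamma}\Big|\sum_{\theta\in Z_\sigma}\psi(\theta)\Big|\,d\psi\quad(Z_\sigma\ne\emptyset),\qquad
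\kappa_f=\frac1{|G|}\sum_{Z_\sigma\ne\emptyset}(1-m_\sigma).
$$
By Cauchy--Schwarz $m_\sigma\le|Z_\sigma|^{-1/2}$, so the term $\sigma=1$ shows that $\kappa_f>0$.

\begin{theorem}
If $A_q$ is the set of roots of $f$ modulo $q$, then for large $x$
$$
D(x)\asymp_f(\log x)^{-\kappa_f}\log\log x .
$$
\end{theorem}

\begin{proof}
We compute $m(p)$ by an argument used by Kowalski and Untrau \cite{ku}. Let $p\in\cQ$ be large, and let $\mathfrak p$ be a prime of the splitting field above $p$, with Frobenius $\sigma$. Reduction modulo $\mathfrak p$ identifies $Z_\sigma$ with $A_p$. Taking norms shows that, for some $c=c(f)>0$, a combination $\sum u_\theta\theta$ with integers $|u_\theta|\le p^c$ vanishes modulo $\mathfrak p$ only if it is zero. Hence the random vectors $(e(ab/p))_{b\in A_p}$ and $(\psi(\theta))_{\theta\in Z_\sigma}$ have the same Fourier coefficients up to height $p^c$. Approximating the Lipschitz function $|\sum z_\theta|$ by its Fej\'er means, we get $m(p)=m_\sigma+O_f(p^{-c/2})$. The Chebotarev density theorem now gives Assumption \ref{ass} and $L=\kappa_f\log\log x+O_f(1)$, and Theorem \ref{thm3} applies.
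\end{proof}

\subsection{The extremal systems}
Let $n=1$. If $\rho(p)=1$ then $m(p)=1$, while
\begin{equation}\label{eq-two}
m(p)=\frac1p\sum_{a\mods p}\Big|\cos\frac{\pi a}p\Big|=\frac2\pi+O\Big(\frac1p\Big)\qquad\text{if }\rho(p)=2 .
\end{equation}
So $L=(1-2/\pi)R+O(1)$ when all $\rho(p)\le2$, and Theorem \ref{thm3} gives the lower bound in Theorem \ref{thm1}.

Next take a system as in the second part of Theorem \ref{thm2}. A hyperplane contains at most $3^{n-1}$ points of $\{0,1,3\}^n$, and a coordinate hyperplane contains that many. Thus $P=2R/3$. Projection to the first coordinate does not increase the discrepancy, and sends $\Delta_q$ to the measures of a one-dimensional system with the same $\cQ$. For this system $L=(1-\mu/3)R+O(1)=\kappa P+O(1)$, and Theorem \ref{thm3} gives the lower bound in Theorem \ref{thm2}.

\subsection{The role of the hypotheses}

\begin{example}
Let $n=2$ and $A_p=\{(0,0),(1,\lfloor\sqrt p\rfloor)\}$. Then $P=0$. But for any $h\ne0$ we have $\lambda_h(p)=1$ for all large $p$, so that $D(x)\to0$ by Theorem \ref{thm4}.
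\end{example}

\begin{example}
Assumption \ref{ass} cannot be omitted. Let $A_p=\{0,1\}$ for $p\le\log x$ and for $x/2<p\le x$, all other $A_{p^v}$ being empty. Then $R\to\infty$, but all except $x^{o(1)}$ elements of $\cQ(x)$ are primes exceeding $x/2$, and $D(x)\to1$.
\end{example}

\section{Preliminaries}\label{sec-pre}

\subsection{Two standard estimates}

\begin{lemma}\label{lm-sieve}
Let $s\le x^{3/7}$ and $2\le z\le x^{1/20}$. If $G\ge0$ is a function on $(\Zz/s\Zz)^\times$ with mean value $\overline G$, then
$$
\sum_{\substack{r\le x/s,\ (r,s)=1\\ p\mid r\implies p>z}}G(r)\ll\frac{x}{s\log z}\,\overline G .
$$
\end{lemma}

\begin{proof}
By the upper bound sieve (see \cite[Lemma 2]{shiu}), each reduced class contains $\ll x/(s\varphi(s)\log z)+z^2$ of these $r$. The first term dominates.
\end{proof}

\begin{lemma}\label{lm-short}
If $g$ is multiplicative, supported on squarefree integers, and $0\le g\le1$, then
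$$
\sum_{s\le x^{1/50}}\frac{g(s)}s\gg\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).
$$
\end{lemma}

\begin{proof}
Put $z=x^{1/200}$, and give weight $g(s)/s$ to each $s$ with no prime factor above $z$. The total weight is of the order of the right side. The weighted mean of $\log s$ is at most $\sum_{p\le z}(\log p)/p\le2\log z$, so at least half of the weight lies on $s\le z^4$.
\end{proof}

\subsection{Twisted multiplicative functions}
For each prime $p$, let $F_p\colon\Ff_p^\times\to[0,1]$ be a function with mean value $g(p)$. For $(a,s)=1$ put
$$
F_s(a)=\prod_{p\Vert s}F_p(as/p),\qquad g(s)=\prod_{p\Vert s}g(p),\qquad F(q)=F_q(1).
$$
Then $F_s$ has mean value $g(s)$ on $(\Zz/s\Zz)^\times$, and $F(rs)=F_s(r)F_r(s)$ if $(r,s)=1$. The estimates below are uniform in the functions $F_p$.

\begin{proposition}\label{pr-up}
We have
$$
\sum_{q\le x}F(q)\ll\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).
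$$
\end{proposition}

\begin{proof}
We ignore the $O(x^{23/24})$ integers whose squarefull part exceeds $x^{1/12}$. Write any other $q$ as $p_1^{v_1}p_2^{v_2}\cdots$ with increasing primes. Let $s$ be the longest initial product of these prime powers that is at most $x^{1/3}$, and let $r=q/s$. Put $z_j=x^{1/j}$, and let $j\ge20$ be the least integer such that $r$ has no prime factor $\le z_j$. Since $F(q)\le F_s(r)$, Lemma \ref{lm-sieve} bounds the terms with $j=20$ by $O(\frac x{\log x}\sum_{s\le x}g(s)/s)$, which is acceptable.

If $j>20$, the least prime $p$ of $r$ is at most $z_{j-1}$, and the power $p^v\Vert r$ is at most $x^{1/12}$. So $s>x^{1/4}$, and $s$ is composed of primes below $z_{j-1}$. The primes exactly dividing $s$ have product at least $x^{1/6}$, whence $z_{j-1}\gg\log x$. In particular $z_j\ge2$ and $\tau=1/\log z_{j-1}\le1/4$. By Lemma \ref{lm-sieve} and the inequality $1\le(s/x^{1/4})^\tau$, the terms with this $j$ contribute
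$$
\ll\frac{jx}{\log x}\,x^{-\tau/4}\prod_{p\le z_{j-1}}\Big(1+\frac{g(p)p^\tau}p+O(p^{-3/2})\Big)
\ll je^{-j/4}\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big),
$$
because $p^\tau=1+O(\tau\log p)$. Now sum over $j$.
\end{proof}

For the lower bound we use the large sieve in the form of Bombieri and Davenport \cite[Th\'eor\`eme 8]{bomb}: if $(c_r)$ is supported on integers $r\le X$ with no prime factor $\le U$, then
\begin{equation}\label{eq-ls}
\sum_{u\le U}\log\frac Uu\sum_{\substack{\chi\mods u\\ \text{primitive}}}\Big|\sum_rc_r\chi(r)\Big|^2\ll(X+U^2)\sum_r|c_r|^2 .
\end{equation}

\begin{proposition}\label{pr-low}
Let $\eta>0$, and let $\nu_p$ be the proportion of $a\in\Ff_p^\times$ with $F_p(a)<\eta$. There is $\eps(\alpha)>0$ such that, if
\begin{equation}\label{eq-nu}
\sum_{\substack{x^{1/4}<p\le x^{2/5}\\ p\in\cQ}}\frac{\nu_p}p\le\eps(\alpha),
\end{equation}
then
$$
\sum_{\substack{q\le x\\ q\text{ squarefree}}}F(q)\gg_\alpha\eta^3\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).
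$$
\end{proposition}

\begin{proof}
Let $y=C/\alpha$, with $C$ a large absolute constant. Let $\cS$ be the set of squarefree $s\le x^{1/50}$ with all prime factors above $y$, and put $\Sigma=\sum_{s\in\cS}g(s)/s$. Consider the integers $q=sp_1p_2p_3\le x$ with $s\in\cS$, $p_i\in\cQ$ and $x^{1/4}<p_1<p_2<p_3\le x^{2/5}$. We first show that, summing over these,
\begin{equation}\label{eq-T}
T:=\sum_qF_s(p_1p_2p_3)\gg_\alpha\frac{x\Sigma}{\log x}.
\end{equation}

Let $X_1\in[x^{0.3},x^{0.305}]$ and $X_2\in[x^{0.31},x^{0.32}]$ be powers of $4/\alpha$. Let $\cP_i$ be the set of primes of $\cQ$ in $(\alpha X_i/4,X_i]$. Assumption \ref{ass} and Chebyshev's bound give $|\cP_i|\ge\alpha X_i/(2\log x)$. Write $a_i(\chi)$ for the mean value of $\chi$ on $\cP_i$. By \eqref{eq-ls} with $U=x^{1/8}$ and Cauchy--Schwarz,
$$
\sum_{u\le x^{1/50}}\ \sum_{\substack{\chi\mods u\\ \text{primitive}}}|a_1(\chi)a_2(\chi)|\ll\frac1\alpha .
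$$
Let $E(s)$ be the sum of $|a_1(\chi)a_2(\chi)|$ over the non-principal characters modulo $s\in\cS$. Each of these has a conductor $u>y$, and the multiples of $u$ contribute at most $\Sigma/u$ to $\Sigma$. Hence, for $C$ large enough,
\begin{equation}\label{eq-E}
\sum_{s\in\cS}\frac{g(s)}sE(s)\le\frac\Sigma2 .
\end{equation}
Expand $F_s$ in Dirichlet characters. As $F_s\ge0$, all coefficients are bounded by the principal one, which is $g(s)$. So for any $p_3\nmid s$,
$$
\sum_{p_1\in\cP_1}\sum_{p_2\in\cP_2}F_s(p_1p_2p_3)\ge|\cP_1||\cP_2|\,g(s)\max(0,1-E(s)).
$$
Since $x^{0.355}\le x/(sX_1X_2)\le x^{0.39}$, there are $\gg\alpha x/(sX_1X_2\log x)$ primes $p_3\in\cQ$ with $x^{1/3}<p_3\le x/(sX_1X_2)$. Summing over these and over $s$, and using \eqref{eq-E}, we obtain a contribution $\gg_\alpha x\Sigma/(\log x)^3$ to $T$. There are $\gg_\alpha(\log x)^2$ pairs $(X_1,X_2)$, and they give disjoint sets of $q$. This proves \eqref{eq-T}.

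Now remove from $T$ the terms with $F_p(q/p)<\eta$ for some $p\in\{p_1,p_2,p_3\}$. Write such a $q$ as $spr$. As a function of $r$ modulo $sp\le x^{0.42}$, the product of $F_s(pr)$ and the indicator of $F_p(sr)<\eta$ has mean value $g(s)\nu_p$. By Lemma \ref{lm-sieve} with $z=x^{1/20}$ and \eqref{eq-nu}, the removed terms total $O(\eps(\alpha)x\Sigma/\log x)$. This is at most $T/2$ if $\eps(\alpha)$ is small. The other terms satisfy $F(q)\ge\eta^3F_s(p_1p_2p_3)$, and Lemma \ref{lm-short} applied to $\Sigma$ completes the proof.
\end{proof}

\subsection{Weyl sums}
Put $\|h\|=\max|h_i|$ and $M(h)=\prod_i\max(1,|h_i|)$. For $h_0\ne0$ and $H\ge1$, the Koksma--Hlawka and Erd\H os--Tur\'an--Koksma inequalities (see \cite[Chapter 2]{kn}) give
\begin{equation}\label{eq-et}
\frac{|W(h_0;q)|}{M(h_0)}\ll\disc(\Delta_q)\ll\frac1H+\sum_{0<\|h\|\le H}\frac{|W(h;q)|}{M(h)}.
\end{equation}
Fourier inversion on one side, and Cauchy--Schwarz and Parseval on the other, give
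\begin{equation}\label{eq-triv}
\frac{\lambda_h(p)}{\rho(p)}\le m_h(p)\le\Big(\frac{\lambda_h(p)}{\rho(p)}\Big)^{1/2}.
\end{equation}

For coprime $r,s\in\cQ$ one has $W(h;rs)=W(\bar rh;s)W(\bar sh;r)$, with inverses taken modulo $s$ and $r$ respectively \cite[Lemma 3.5]{ks}. Choose
\begin{equation}\label{eq-F}
F_p(a)=|W(\bar ah;p)|\quad(p\in\cQ),\qquad F_p=0\quad(p\notin\cQ).
\end{equation}
Then $|W(h;q)|\le F(q)$ for $q\in\cQ$, with equality if $q$ is squarefree, and $F(q)=0$ for squarefree $q\notin\cQ$. Also $m_h(p)-1/p\le g(p)\le m_h(p)$ for $p\in\cQ$. So Proposition \ref{pr-up} gives, uniformly in $h$,
\begin{equation}\label{eq-W}
\sum_{q\in\cQ(x)}|W(h;q)|\ll Ne^{-L_h},\qquad\text{where}\quad N=\frac x{\log x}\exp\Big(\sum_{p\in\cQ(x)}\frac1p\Big).
\end{equation}
We also have $\alpha N\ll|\cQ(x)|\ll N$. The upper bound is the case $h=0$. The lower bound is \cite[Lemma 3.1]{ks}, and follows from Lemma \ref{lm-short} on counting the integers $sp$ with $s\le x^{1/50}$ and $x^{1/2}<p\le x/s$. With \eqref{eq-et}, we conclude that
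\begin{equation}\label{eq-main}
D(x)\ll\frac1H+\frac1\alpha\sum_{0<\|h\|\le H}\frac{e^{-L_h}}{M(h)}.
\end{equation}

\section{The extremal problem}\label{sec-loc}

In this section $\Ee$ denotes the average over $a\in\Ff_p$. We put $\gamma=1-\kappa$, so that $\mu=1+2\gamma$.

\subsection{Sets}
The only numerical information that we need about $\mu$ is the following.

\begin{lemma}\label{lm-mu}
We have $1.595<\mu\le\sqrt3$. In particular $\gamma>0.297$ and $\kappa>0.6$.
\end{lemma}

\begin{proof}
The upper bound is Cauchy--Schwarz. Let $\xi=0.68232\ldots$ satisfy $\xi^3+\xi=1$. Then $\xi(1+z+z^3)=(z+\xi)(1-\xi^2z+\xi z^2)$. On $|z|=1$ this has the same modulus as $(1+\xi z)(1-\xi^2z+\xi z^2)$, which has no zero in the closed unit disc. The square root of the latter is $1+\sum_{j\ge1}b_jz^j$, with $b_1=0.1083\ldots$, $b_2=0.1764\ldots$ and $b_3=0.2136\ldots$. By Parseval, $\mu=\xi^{-1}(1+\sum b_j^2)>1.0884/0.68233>1.595$.
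\end{proof}

The next lemma concerns small cases of Bourgain's problem on the largest $L^1$-norm of an exponential sum with $k$ terms, for which see \cite{aist}. The proof uses the classical moment method of Chebyshev and Markov.

\begin{lemma}\label{lm-set}
Let $p$ exceed an absolute constant, let $B\subset\Ff_p$ have $k\ge1$ elements, and put $S(B)=\Ee|\sum_{b\in B}e(ab/p)|$. If $B$ is the image of $\{0,1,3\}$ under an invertible affine map, then $S(B)=\mu+O(1/p)$. Otherwise
$$
S(B)\le1+0.296\,(k-1).
$$
\end{lemma}

\begin{proof}
The quantity $S(B)$ is invariant under invertible affine maps. For $\{0,1\}$, $\{0,1,2\}$ and $\{0,1,3\}$ it is a Riemann sum, within $O(1/p)$ of $4/\pi<1.28$, of $1/3+2\sqrt3/\pi<1.44$, and of $\mu$ respectively. The case $k=1$ is trivial. For $k\ge6$ we have $S(B)\le\sqrt k=1+(k-1)/(\sqrt k+1)$, which suffices.

In the remaining cases, let $Y=|\sum_{b\in B}e(ab/p)|^2\in[0,k^2]$. Then $\Ee Y^i$ counts the solutions in $B$ of $b_1+\dots+b_i=b_1'+\dots+b_i'$. Let $Y_*$ be a random variable with finitely many values in $(0,k^2]$. Interpolate $\sqrt y$ at these values, doubly at those below $k^2$ and simply at $k^2$. If this makes $j+1$ conditions, we get a polynomial $\Pi$ of degree $j$. The $i$-th derivative of $\sqrt y$ has sign $(-1)^{i-1}$. So the leading coefficient of $\Pi$ has sign $(-1)^{j-1}$, and the remainder formula for Hermite interpolation gives $\Pi(y)\ge\sqrt y$ on $[0,k^2]$. Therefore, if
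$$
\Ee Y^i=\Ee Y_*^i\quad(i<j),\qquad(-1)^j(\Ee Y^j-\Ee Y_*^j)\ge0,
$$
then $S(B)\le\Ee\,\Pi(Y)\le\Ee\,\Pi(Y_*)=\Ee\sqrt{Y_*}$.

\emph{The case $k=3$.} A solution with $i\le3$ in which the $b'$ are not a permutation of the $b$ yields a relation $b+b'=2b''$ or $2b+b'=3b''$ between the three elements. Then $B$ is an image of $\{0,1,2\}$ or $\{0,1,3\}$. Otherwise the first three moments of $Y$ are $3$, $15$, $93$, and $\Ee Y^4\ge639$. Let $Y_*$ have mean $3$, be equal to $9$ with probability $5/89$, and otherwise be a root of $3y^2-19y+17$. Its moments are $3$, $15$, $93$, $639$, and $j=4$ gives
$$
S(B)\le\frac{15}{89}+\frac{84}{89}\cdot\frac{37/14+\sqrt{17/3}}{(19/3+2\sqrt{17/3})^{1/2}}=1.59195\ldots<1.592 .
$$

\emph{The case $k=4$.} If two of the twelve non-zero differences of $B$ coincide, so do their negatives, and $\Ee Y^2\ge32$. Let $Y_*$ be $16$ or $8/3$, with probabilities $1/10$ and $9/10$. Its moments are $4$, $32$, and $j=2$ gives $S(B)<1.87$.

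If the differences are distinct, then $\Ee Y^2=28$ and $\Ee Y^3=208+V$, where $V$ counts the ordered triples of non-zero differences with sum $0$. By Dirichlet's approximation theorem we may assume that $B\subset(-p/6,p/6)$, and count in $\Zz$. The $i$-th smallest of the six positive differences is a sum of two positive differences in at most $i-1$ ordered ways. Hence $V\le6\cdot15$ and $\Ee Y^3\le298$. Let $Y_*$ have mean $4$ and be supported on the roots of $2y^2-31y+68$. Its moments are $4$, $28$, $298$, and $j=3$ gives
$$
S(B)\le\frac{4+\sqrt{34}}{(31/2+2\sqrt{34})^{1/2}}=1.8863\ldots<1.888 .
$$

\emph{The case $k=5$.} Here $\Ee Y^2\ge45$. Let $Y_*$ be $25$ or $4$, with probabilities $1/21$ and $20/21$. Its moments are $5$, $45$, and $j=2$ gives $S(B)\le15/7<2.184$.
\end{proof}

\subsection{Measures}
For a measure $w$ on $\Ff_p$, write $\widehat w(a)=\sum_bw(b)e(ab/p)$. Put $c_0=1/2000$.

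\begin{lemma}\label{lm-meas}
Let $w$ be a probability measure on $\Ff_p$ with masses $t=w_1\ge w_2\ge\cdots$, where $w_k=0$ for $k>p$. Put $\beta_k=k(w_k-w_{k+1})$. Then
$$
1-\Ee|\widehat w|\ge(1-t)\big(\kappa+c_0(1-\beta_3)\big)-O(1/p).
$$
\end{lemma}

\begin{proof}
We may assume that $p$ is large and that the heaviest point is $0$. If $u_k$ is the uniform probability measure on the $k$ heaviest points, then
$$
w=\sum_k\beta_ku_k,\qquad\sum_k\beta_k=1,\qquad\sum_k\frac{\beta_k}k=t .
$$
For $k\ne1,3$, Lemmas \ref{lm-mu} and \ref{lm-set} give $\Ee|\widehat u_k|\le\frac1k+\gamma(1-\frac1k)-c_0$.

We treat $k=1$ and $k=3$ together. Put $\phi=\widehat u_3$, so that $\Ee\phi=\frac13$ and $\Ee|\phi|\le\frac13+\frac23\gamma+O(1/p)$. The numbers $\beta_1+\beta_3|\phi|$ and $|\beta_1+\beta_3\phi|$ lie in $[0,1]$, and their squares differ by $2\beta_1\beta_3(|\phi|-\mathrm{Re}\,\phi)$. Hence
\begin{align*}
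\Ee|\beta_1+\beta_3\phi|&\le\beta_1+\beta_3\Ee|\phi|-\beta_1\beta_3\big(\Ee|\phi|-\tfrac13\big)\\
&\le\beta_1+\tfrac13\beta_3+\tfrac23\gamma\beta_3(1-\beta_1)+O(1/p).
\end{align*}
Adding the other terms, we get
$$
\Ee|\widehat w|\le t+\gamma(1-t)-c_0(1-\beta_1-\beta_3+\beta_1\beta_3)+O(1/p).
$$
The last bracket is $(1-\beta_1)(1-\beta_3)\ge(1-t)(1-\beta_3)$.
\end{proof}

\subsection{Directions}
Put $K=3^{3^n}+1$ and $c_1=c_0/(4K)$.

\begin{proposition}\label{pr-dir}
Let $p\in\cQ$. If $h\not\equiv0\mods p$, then
\begin{equation}\label{eq-loc}
1-m_h(p)\ge\kappa\Big(1-\frac{\lambda(p)}{\rho(p)}\Big)-O\Big(\frac1p\Big).
\end{equation}
If $h_1,\dots,h_K\in\Zz^n$ are pairwise linearly independent modulo $p$, then at least one of them satisfies \eqref{eq-loc} with $\kappa+c_1$ in place of $\kappa$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lm-meas} to the distribution of $h\cdot b$ for $b\in A_p$, which has $t\le\lambda(p)/\rho(p)$. This gives \eqref{eq-loc}. It also gives the second claim, unless $\beta_3>1-1/(4K)$ for each $h_i$. Suppose that this is so. Then each $h_i$ has $t\le1/3+1/(4K)<2/5$, and there is a set $A'\subset A_p$ with $|A'|\ge\frac34\rho(p)$ on which each form $h_i\cdot b$ takes at most three values.

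Some $n$ or fewer of the forms determine all the others, so the image of $A'$ under $b\mapsto(h_i\cdot b)_{i\le K}$ has at most $3^n$ points. Each form partitions this image into at most three classes. As $K>3^{3^n}$, two forms $h_i$ and $h_j$ give the same partition. So $(h_i\cdot b,h_j\cdot b)$ takes at most three values on $A'$. Take a line in $\Ff_p^2$ through the two most frequent values. Its inverse image is a hyperplane containing at least $\frac23|A'|\ge\frac12\rho(p)$ points of $A_p$. Thus
$$
1-t>\frac35\ge\frac65\Big(1-\frac{\lambda(p)}{\rho(p)}\Big),
$$
and the claim follows from Lemma \ref{lm-meas}, since $\kappa/5>c_1$.
\end{proof}

\section{Proof of the upper bounds}\label{sec-up}

We shall use the estimate
\begin{equation}\label{eq-j}
\sum_{j\le H}\frac1j\exp\Big(\sum_{p\mid j}\frac1p\Big)\ll\sum_{j\le H}\frac1j\sum_{u\mid j}\frac1u\ll1+\log H .
\end{equation}

\subsection{Dimension one}
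If $n=1$ then $m_h(p)=m(p)$ for $p\nmid h$, and $m_h(p)=1$ for $p\mid h$. So
\begin{equation}\label{eq-Lh}
L-\sum_{p\mid h}\frac1p\le L_h\le L\qquad(h\ne0).
\end{equation}
Taking $H=e^L$ in \eqref{eq-main} and using \eqref{eq-j}, we obtain the upper bound in Theorem \ref{thm3}.

If $\rho(p)\ge3$ then $m(p)\le1/\sqrt3<2/\pi$ by \eqref{eq-triv}. Together with \eqref{eq-two} this gives $L\ge(1-2/\pi)R-O(1)$. Since $(1+t)e^{-t}$ decreases for $t\ge0$, the upper bound in Theorem \ref{thm1} follows.

\subsection{Any dimension}
To prove the upper bound in Theorem \ref{thm2}, we may assume that $P$ is large in terms of $n$. Put $H=e^P$ and $c_2=c_1/(2K)$. Call $h$ \emph{exceptional} if $0<\|h\|\le H$ and $L_h<(\kappa+c_2)P$. The other frequencies contribute $O(P^ne^{-(\kappa+c_2)P})$ to the sum in \eqref{eq-main}, which is acceptable.

Suppose that $h_1,\dots,h_K$ are exceptional and pairwise linearly independent. For each pair choose a non-zero $2\times2$ minor. These minors have size at most $2H^2$, so they have $O(P)$ prime factors in all, whose reciprocals sum to $O(\log P)$. At every other prime of $\cQ$ we apply Proposition \ref{pr-dir}, and obtain
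$$
\sum_{i\le K}L_{h_i}\ge(K\kappa+c_1)P-O(\log P).
$$
This is a contradiction for large $P$. So the exceptional frequencies lie on fewer than $K$ lines through the origin.

On such a line write $h=jh_0$, with $h_0$ primitive. Then $M(h)\ge|j|$, and \eqref{eq-loc} gives $L_h\ge\kappa P-\sum_{p\mid j}1/p-O(1)$. By \eqref{eq-j}, the line contributes $O(Pe^{-\kappa P})$ to the sum in \eqref{eq-main}. This completes the proof.

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec-low}

\subsection{Small values of short exponential sums}

\begin{lemma}\label{lm-ball}
Given $d\ge1$ and $\eps>0$, there is $\eta>0$ with the following property. If $p>1/\eta$ and $B\subset\Ff_p$ has $1\le|B|\le d$, then $|\sum_{b\in B}e(ab/p)|<\eta$ for at most $\eps p$ values of $a\in\Ff_p$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(p_j,B_j)$ with $\eta=\eta_j\to0$, and we may suppose that all $B_j$ have the same size $k$. View $B_j$ as a vector $b_j\in\Ff_{p_j}^k$. After passing to a subsequence, for each $u\in\Zz^k$ the relation $u\cdot b_j=0$ holds for all large $j$ or fails for all large $j$. The $u$ of the first kind form a subgroup $\Lambda$, and $\Zz^k/\Lambda$ is torsion-free because $p_j\to\infty$. So the annihilator of $\Lambda$ in $(\Rr/\Zz)^k$ is a connected torus.

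Comparing Fourier coefficients, we see that the distribution of $ab_j/p_j$ converges to the Haar measure of this torus. Hence the function $\sum_ie(t_i)$ has modulus $\le\eta$ on a subset of Haar measure at least $\eps$, for every $\eta>0$. It therefore vanishes on a set of positive measure. This is impossible, since it is real-analytic and equals $k$ at the origin.
\end{proof}

\subsection{The lower bound in Theorem \ref{thm3}}
By Lemma \ref{lm-ball}, the functions \eqref{eq-F} satisfy \eqref{eq-nu} with some $\eta=\eta(\alpha,d)>0$, whatever the value of $h$. Proposition \ref{pr-low} and \eqref{eq-Lh} give
\begin{equation}\label{eq-lowW}
\sum_{q\in\cQ(x)}|W(h;q)|\gg_{\alpha,d}Ne^{-L}\qquad(h\ge1).
\end{equation}
Note that $L\le R$. If $R$ is bounded in terms of $\alpha$ and $d$, the result follows from \eqref{eq-et} and the case $h=1$. So let $R$ be large, and put $c=1/(64d^4)$ and $H=e^{cR}$. We claim that
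\begin{equation}\label{eq-cross}
\sum_{q\in\cQ(x)}|W(h;q)W(h';q)|^{1/2}\ll_dNR^2e^{-L-2cR}\qquad(1\le h<h'\le H).
\end{equation}

Let $p\in\cQ$ be a prime not dividing the positive integer $hh'\prod_{1\le j\le d^2}(h'^j-h^j)$. Put $U(a)=|W(ah;p)|$ and $V(a)=|W(ah';p)|$. Since $|U^2-V^2|\le4|\sqrt U-\sqrt V|$, averaging over $a\in\Ff_p$ gives
$$
\Ee\sqrt{UV}=m(p)-\tfrac12\Ee(\sqrt U-\sqrt V)^2\le m(p)-\tfrac1{32}\Ee(U^2-V^2)^2 .
$$
Suppose that $\rho(p)\ge2$. The set of non-zero differences of $A_p$ is non-empty and has fewer than $d^2$ elements. It cannot be stable under multiplication by $h'\bar h$, whose order exceeds $d^2$. So $h(A_p-A_p)\ne h'(A_p-A_p)$. These are the sets of frequencies of $U^2$ and $V^2$, whose non-zero Fourier coefficients are at least $d^{-2}$. By Parseval, $\Ee\sqrt{UV}\le m(p)-2c$.

We excluded $O_d(R)$ primes, and their reciprocals sum to at most $\log R+O_d(1)$. So \eqref{eq-cross} follows from Proposition \ref{pr-up}, with $F_p(a)=\sqrt{U(\bar a)V(\bar a)}$ for $p\in\cQ$ and $F_p=0$ otherwise.

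For non-negative numbers $X_h$, one has
$$
\max_hX_h\ge\sum_hX_h-\sum_{h<h'}\sqrt{X_hX_{h'}},
$$
because each term is at most its geometric mean with the largest. Take $X_h=|W(h;q)|/h$ for $1\le h\le H$, and sum over $q\in\cQ(x)$. By \eqref{eq-lowW}, the first sum on the right gives $\gg_{\alpha,d}NRe^{-L}$. By \eqref{eq-cross}, the second gives $\ll_dNHR^2e^{-L-2cR}=NR^2e^{-L-cR}$, which is negligible for large $R$. The left side is $\ll\disc(\Delta_q)$ by \eqref{eq-et}. Hence $D(x)\gg_{\alpha,d}Re^{-L}\gg(1+L)e^{-L}$.

\subsection{Proof of Theorem \ref{thm4}}
By \eqref{eq-triv}, the series attached to $h$ diverges exactly when $L_h\to\infty$. If this holds for all $h\ne0$, then \eqref{eq-main} gives $\limsup D(x)\ll1/H$ for every $H$.

Suppose instead that the series converges for some $h\ne0$. Then the primes with $\lambda_h(p)<\frac23\rho(p)$ have a convergent sum of reciprocals. For every other $p\in\cQ$ we have $|W(ah;p)|\ge1/3$ for all $a$. So \eqref{eq-nu} holds with $\eta=1/3$ for large $x$. As $L_h$ is bounded, Proposition \ref{pr-low} and \eqref{eq-et} give $\liminf D(x)>0$.

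\section{Proof of Theorem \ref{thm5}}\label{sec-k}

We avoid estimating $|\cQ_k(x)|$, and instead compare moduli with each other by exchanging prime factors. Put $\ell=\log\log x$ and $\Sigma(X)=\sum_{r\in\cQ_{k-1}(X)}1/r$. For $Z\ge(\log x)^2$, Assumption \ref{ass} gives
\begin{equation}\label{eq-Qk}
|\cQ_k(x)|\log x\ge\sum_{r\in\cQ_{k-1}(x/Z)}\ \sum_{\substack{p\in\cQ(x/r)\\ p\nmid r}}\log p\ge\frac{\alpha x}2\,\Sigma(x/Z).
\end{equation}

\subsection{The upper bound}
Let $J=\lfloor\min(\eps k/200,(\log x)^{\eps/5})\rfloor$. We may assume that $J\ge1$. Put $H=e^J$, $y=x^{1/(8k)}$ and $z=y^{1/(2J)}$. Call $p\in\cQ$ \emph{good} if $H<p\le z$ and $\lambda(p)/\rho(p)\le1-\eps/5$. By Mertens' theorem,
\begin{equation}\label{eq-good}
\sum_{p\text{ good}}\frac1p\ge P-\log J-\log(kJ)-\frac{\eps\ell}5-O(1)\ge\frac{2\eps\ell}5-O(1).
\end{equation}

All but $O(x^{7/8})$ elements $q$ of $\cQ_k(x)$ exceed $x^{3/4}$ and have squarefull part at most $x^{1/4}$. For these, the primes $p\Vert q$ with $p>y$ have product at least $x^{3/8}$. Hence
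\begin{equation}\label{eq-k}
\log x\sum_{q\in\cQ_k(x)}\disc(\Delta_q)\ll x^{7/8}\log x+\sum_{r\in\cQ_{k-1}(x/y)}\ \sum_{\substack{p\in\cQ(x/r)\\ p\nmid r}}\disc(\Delta_{rp})\log p .
\end{equation}
The first $k-1$ primes of $\cQ$ are below $(\log x)^2$, so their product is at most $x^{1/10}$. Thus $\Sigma(x/\sqrt y)\ge x^{-1/10}$, and the first term in \eqref{eq-k} is $\ll e^{-J}x\Sigma(x/\sqrt y)$.

Call $r\in\cQ_{k-1}(x/y)$ \emph{poor} if fewer than $J$ good primes divide it exactly. If $r$ is not poor, let $s$ be a product of $J$ such primes, so that $s\le\sqrt y\le\sqrt{x/r}$. For $0<\|h\|\le H$ and $F$ as in \eqref{eq-F}, we have $|W(h;rp)|\le F_s(pr/s)$. By \eqref{eq-triv}, the mean value of $F_s$ is at most $e^{-\eps J/10}$. The Brun--Titchmarsh inequality modulo $s$ and \eqref{eq-et} therefore bound the inner sum in \eqref{eq-k} by
$$
\ll\frac xr\big(e^{-J}+J^ne^{-\eps J/10}\big)\ll_\eps\frac xr\,e^{-\eps J/20}.
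$$

For poor $r$ the inner sum is $O(x/r)$. Consider the triples $(r,u,v)$ in which $r$ is poor, $u$ is a product of $J$ of the prime powers exactly dividing $r$, and $v$ is a product of $J$ distinct good primes not dividing $r$. Give each triple the weight $1/(rv)$. Any $k+J$ primes have reciprocal sum $O(\log\ell)$, so by \eqref{eq-good} the total weight is at least
$$
\binom{k-1}J\frac{(\eps\ell/4)^J}{J!}\sum_{r\text{ poor}}\frac1r .
$$
On the other hand, $r'=rv/u$ lies in $\cQ_{k-1}(x/\sqrt y)$, and the weight equals $1/(r'u)$. Fewer than $2J$ good primes exactly divide $r'$, so for given $r'$ there are at most $4^J$ choices of $v$. The total weight is therefore at most $4^J\Sigma(x/\sqrt y)(2\ell)^J/J!$. Since $\binom{k-1}J\ge(100/\eps)^J$, we find
$$
\sum_{r\text{ poor}}\frac1r\le(0.32)^J\,\Sigma(x/\sqrt y)\le e^{-J}\Sigma(x/\sqrt y).
$$
Altogether \eqref{eq-k} is $\ll_\eps e^{-\eps J/20}x\Sigma(x/\sqrt y)$. We conclude by \eqref{eq-Qk} with $Z=\sqrt y$.

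\subsection{Optimality of the range}
Let $k=\lfloor(\log x)^{\delta+\eps}\rfloor$ and $Y=\exp(\frac12(\log x)^{1-\delta})$. Take $A_p=\{0\}$ for $p\le Y$, $A_p=\Ff_p^n$ for $p>Y$, and $A_{p^v}=\emptyset$ for $v\ge2$. Then $P=\delta\ell+\log2+o(1)$, and $\cQ_k(x)$ is non-empty since $\delta+\eps<1$.

Put $I=\lceil4/\eps\rceil$ and $Z=Y^{1/(I+1)}$, and let $X\le x/Z$. Given $r\in\cQ_{k-1}(X)$, replace one of its prime factors by a prime $p\in(\sqrt Z,Z]$ not dividing $r$. The available primes $p$ have reciprocal sum at least $1/2$, and the new integer has at most $2\log x/\log Z$ prime factors in that interval. Counting with the weight $1/(rp)$ as above, we get
$$
\frac{k-1}2\,\Sigma(X)\le\frac{2\log x}{\log Z}\cdot2\ell\,\Sigma(XZ),
$$
so that $\Sigma(X)\le(\log x)^{-\eps/2}\Sigma(XZ)$. Applying this $I$ times gives $\Sigma(x/Y)\le(\log x)^{-2}\Sigma(x/Z)$.

At most $x\Sigma(x/Y)$ elements of $\cQ_k(x)$ have a prime factor above $Y$, and by \eqref{eq-Qk} this is $o(|\cQ_k(x)|)$. For all the other elements $A_q=\{0\}$, so that $\disc(\Delta_q)=1$.

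\end{document}
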